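# $m$-clusters and the $m$-cluster category: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Thomas and Zhu that the $m$-clusters of a simply laced root system correspond to the $m$-tilting sets of its $m$-cluster category. It rests on a formula for the Euler form and a count of degrees along an orbit. The size of an $m$-tilting set and the number of complements follow, and the combinatorial forms of these two results are obtained for every finite root system.

---

Let $\Phi$ be a simply laced root system of rank $n$, and let $m\geq 1$. Generalizing the cluster complex of Fomin and Zelevinsky [FZ], Fomin and Reading [FR] attach to $\Phi$ a simplicial complex $\Delta_m(\Phi)$. Its vertex set is a set $\Phi^m_{\geq -1}$ of *coloured roots*, and its facets are the *$m$-clusters*.

Its representation-theoretic counterpart is the *$m$-cluster category* $\mathcal C_m(\Phi)=\mathcal D^b(\Phi)/\tau^{-1}[m]$ of [K, Th], which for $m=1$ is the cluster category of [BM+]. Call a set of indecomposables of $\mathcal C_m(\Phi)$ *rigid* if $\operatorname{Ext}^j(X,Y)=0$ for $1\leq j\leq m$ and all its members $X,Y$, equal or not. An *$m$-tilting set* is a maximal rigid set. Thomas [Th] defines a map $W$, recalled below, from coloured roots to indecomposables, and proves the following.

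**Theorem 1.** *The map $W$ is bijective, and a set of coloured roots is an $m$-cluster iff its image under $W$ is an $m$-tilting set.*

He then obtains two further results.

**Theorem 2.** *Every $m$-tilting set has $n$ elements.*

**Theorem 3.** *A rigid set with $n-1$ elements can be completed to an $m$-tilting set in exactly $m+1$ ways.*

Our purpose is to prove these theorems more simply. The proof in [Th] uses the Auslander–Reiten quiver of the derived category, with a second grading involving the Coxeter number. It also uses the identification of $\tau$ with a product of reflection functors, a preliminary analysis of the case $m=1$, and Serre duality in the triangulated orbit category. Zhu [Z] proved Theorems 1 and 2 independently, allowing valued quivers. He works with reflection functors between orbit categories and with exchange triangles. Wrålsen [W] and Zhou and Zhu [ZZ] treat Theorems 2 and 3 for general hereditary algebras, by localization and by mutation respectively.

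None of these tools is needed here. We follow [Th] in checking that the vanishing of Ext satisfies the two axioms which define compatibility, but each check is reduced to one observation. First, the two halves of the bipartite Coxeter element are, up to signs, the matrix of the Euler form and its transpose. Thus Serre duality against the simple representations already describes the rotation of the roots (Lemma 2). Second, an orbit of $\tau^{-1}[m]$ meets the degrees $0,\dots,m-1$ at most once. This gives both the bijectivity of $W$ and the axiom on negative simple roots (Lemma 3). The argument handles only dimensions, and in the last section we use this to remove the representations altogether from its combinatorial consequences.

## $m$-Clusters

We recall the definitions from [FZ] and [FR]. We allow $\Phi$ to be reducible. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $s_1,\dots,s_n$ the simple reflections. Write $x_i$ for the coefficient of $\alpha_i$ in a vector $x$, and normalize the inner product by $(\alpha_i,\alpha_i)=2$.

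Fix a bipartition $I_+\sqcup I_-$ of the Dynkin diagram, and put $\epsilon_i=\pm1$ for $i\in I_\pm$. The products $s_\pm=\prod_{i\in I_\pm}s_i$ are given by
$$s_\pm x=x-\sum_{i\in I_\pm}(x,\alpha_i)\alpha_i. \tag{1}$$
The set $\Phi_{\geq-1}=\Phi^+\cup\{-\alpha_1,\dots,-\alpha_n\}$ carries two involutions,
$$\tau_\pm\beta=s_\pm\beta\quad(\beta\in\Phi^+),\qquad \tau_\pm(-\alpha_i)=\pm\epsilon_i\alpha_i .$$
Put $R=\tau_+\tau_-$. We will use this definition in the form
$$R\beta=\gamma\iff\tau_-\beta=\tau_+\gamma. \tag{2}$$

The set $\Phi^m_{\geq-1}$ consists of the symbols $\beta^k$, for $\beta\in\Phi^+$ and $1\leq k\leq m$, and the roots $-\alpha_i=(-\alpha_i)^1$. Its *rotation* $R_m$ is the permutation which sends $\beta^k$ to $\beta^{k+1}$ if $\beta$ is positive and $k<m$, and to $(R\beta)^1$ otherwise. *Compatibility* is the relation on $\Phi^m_{\geq-1}$ with the following properties.

(m1) $-\alpha_i$ is compatible with $\beta^k$ iff $\beta$ is negative or $\beta_i=0$.

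(m2) $x$ is compatible with $y$ iff $R_mx$ is compatible with $R_my$.

Proposition 1 will show that such a relation exists and is symmetric. The faces of $\Delta_m(\Phi)$ are the sets of pairwise compatible coloured roots.

The next lemma, from [FZ, FR], shows that the relation is unique and reflexive. We include the classical averaging argument (compare [BGP]).

**Lemma 1.** *Every $R_m$-orbit contains a negative simple root.*

*Proof.* Otherwise some $R$-orbit consists of positive roots. By (2), its sum $x\neq0$ satisfies $s_-x=s_+x$. Comparing coefficients in (1) gives $(x,\alpha_i)=0$ for all $i$, a contradiction. ∎

## Derived category

Let $Q$ be the Dynkin diagram with its edges directed from $I_+$ to $I_-$. Let $\mathcal D=\mathcal D^b(\Phi)$ be the bounded derived category of finite dimensional representations of $Q$ over a field $K$. Write $P_i$, $I_i$, $S_i$ for the indecomposable projective, indecomposable injective and simple representations at $i$, and put $\hom(X,Y)=\dim_K\operatorname{Hom}_{\mathcal D}(X,Y)$. We use only the following textbook facts [G, R, H].

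(d1) For each $\beta\in\Phi^+$ there is a unique indecomposable representation $V(\beta)$ of dimension vector $\beta$, and there are no other indecomposable representations. For representations $M,N$ we have $\hom(M,N)-\hom(M,N[1])=\langle\dim M,\dim N\rangle$, where
$$\langle x,y\rangle=\sum_i x_iy_i-\sum_{i\to j}x_iy_j$$
is the *Euler form*.

(d2) The category $\mathcal D$ is Krull–Schmidt, and its indecomposables are the $V(\beta)[d]$ for $d\in\mathbb Z$. We call $d$ the *degree*. The space $\operatorname{Hom}_{\mathcal D}(M[a],N[b])$ is $\operatorname{Hom}_Q(M,N)$ if $b=a$, is $\operatorname{Ext}^1_Q(M,N)$ if $b=a+1$, and is zero otherwise. In particular,
$$\hom(P_i[a],V(\beta)[b])=\delta_{ab}\,\beta_i=\hom(V(\beta)[b],I_i[a]). \tag{3}$$

(d3) The Auslander–Reiten translate $\tau$ is an auto-equivalence of $\mathcal D$ commuting with the shift. It takes the non-projective indecomposable representations bijectively to the non-injective ones, and $\tau P_i=I_i[-1]$. It satisfies Serre duality:
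$$\hom(X,Y)=\hom(Y,\tau X[1]). \tag{4}$$

**Lemma 2.** *We have $R(\dim P_j)=-\alpha_j$ and $R(-\alpha_j)=\dim I_j$. If $M$ is a non-projective indecomposable representation, then $R(\dim M)=\dim\tau M$.*

*Proof.* The reflection $s_i$ replaces $x_i$ by the sum of the neighbouring coefficients minus $x_i$. Since $I_+$ consists of sources and $I_-$ of sinks, the definition of the Euler form reads
$$(s_-x)_i=\epsilon_i\langle x,\alpha_i\rangle,\qquad (s_+x)_i=-\epsilon_i\langle\alpha_i,x\rangle. \tag{5}$$
By (3), and by (4) with $Y=S_i$ and $Y=S_i[1]$,
$$\langle\dim P_j,\alpha_i\rangle=\delta_{ij}=\langle\alpha_i,\dim I_j\rangle,\qquad \langle\dim M,\alpha_i\rangle=-\langle\alpha_i,\dim\tau M\rangle .$$
Substituting in (5) gives
$$s_-\dim P_j=\epsilon_j\alpha_j,\qquad -\epsilon_j\alpha_j=s_+\dim I_j,\qquad s_-\dim M=s_+\dim\tau M.$$
By (2), these are the three assertions. ∎

## $m$-Cluster category

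Put $F=\tau^{-1}[m]$. The category $\mathcal C=\mathcal C_m(\Phi)$ has the objects of $\mathcal D$, with
$$\operatorname{Hom}_{\mathcal C}(X,Y)=\bigoplus_{p\in\mathbb Z}\operatorname{Hom}_{\mathcal D}(X,F^pY),\qquad \operatorname{Ext}^j_{\mathcal C}(X,Y)=\operatorname{Hom}_{\mathcal C}(X,Y[j]).$$
From (d3) we read off:

$(*)$ *$F$ raises the degree of an indecomposable by $m$, except that it sends $I_i[d]$ to $P_i[d+m+1]$.*

As in [BM+], the indecomposables of $\mathcal C$ are the $F$-orbits of indecomposables of $\mathcal D$. Indeed, let $X,Y$ be indecomposable in $\mathcal D$. By $(*)$ and (d2), $\operatorname{End}_{\mathcal C}(X)$ is finite dimensional and non-negatively graded. Its degree zero part is local, so it is local. An isomorphism $X\cong Y$ in $\mathcal C$ expresses $1_X$ as a sum of endomorphisms in $\mathcal D$, each factoring through some $F^pY$. One of them is invertible, so $X\cong F^pY$ in $\mathcal D$. Conversely, $Y\cong FY$ in $\mathcal C$ by construction.

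The map of [Th] is
$$W(\beta^k)=V(\beta)[k-1]\quad(\beta\in\Phi^+),\qquad W(-\alpha_i)=I_i[-1].$$
We will treat the $m$ Ext groups together, through the sum
$$E(X,Y)=\sum_{j=1}^m\dim_K\operatorname{Ext}^j_{\mathcal C}(X,Y)=\sum_{p\in\mathbb Z}e_p(X,Y),$$
where
$$e_p(X,Y)=\sum_{j=1}^m\hom(X,F^pY[j]).$$
Clearly $E(X,Y)$ depends only on the $F$-orbits of $X$ and $Y$, and $E(X[1],Y[1])=E(X,Y)$.

**Lemma 3.** *Every $F$-orbit of indecomposables contains $W(x)$ for exactly one coloured root $x$. Moreover, $E(W(-\alpha_i),W(\beta^k))$ is $\beta_i$ if $\beta$ is positive, and $0$ if $\beta$ is negative.*

*Proof.* Call the degrees $0,\dots,m-1$ the *window*. The indecomposables in the window are the $W(\beta^k)$ with $\beta$ positive. By $(*)$, an orbit either meets the window exactly once or jumps over it, and the only possible jumps are from $I_i[-1]=W(-\alpha_i)$ to $P_i[m]$. This proves the first statement. Next,
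$$E(W(-\alpha_i),Y)=E(P_i[m],Y)=\sum_{p\in\mathbb Z}\ \sum_{d=0}^{m-1}\hom(P_i[d],F^pY).$$
By (3), this is $\beta_i$ if the orbit of $Y$ meets the window in a shift of $V(\beta)$, and $0$ if it misses the window. ∎

**Proposition 1.** *The relation $E(W(x),W(y))=0$ is symmetric and satisfies* (m1) *and* (m2). *It is therefore the compatibility relation.*

*Proof.* Since $\tau[1]=F^{-1}[m+1]$, formula (4) gives $\hom(X,F^pY[j])=\hom(Y,F^{-1-p}X[m+1-j])$. Hence
$$e_p(X,Y)=e_{-1-p}(Y,X), \tag{6}$$
and $E$ is symmetric. Property (m1) is contained in Lemma 3.

For (m2), it is enough that $W(R_mx)$ lie in the orbit of $W(x)[1]$. If $x=\beta^k$ with $\beta$ positive and $k<m$, the two objects are equal by definition. If $x=-\alpha_i$, both are $I_i$ by Lemma 2. If $x=\beta^m$ with $\beta$ positive, Lemma 2 gives $W(R_mx)=\tau V(\beta)$, whether or not $V(\beta)$ is projective. The functor $F$ takes this object to $V(\beta)[m]=W(x)[1]$. ∎

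*Proof of Theorem 1.* By Lemma 3, $W$ is a bijection onto the indecomposables of $\mathcal C$. By Proposition 1 and the reflexivity of compatibility, it matches the faces of $\Delta_m(\Phi)$ with the rigid sets. It therefore matches the maximal ones. ∎

## Combinatorics of $m$-clusters

For $J\subseteq\{1,\dots,n\}$, let $\Phi_J$ be the root subsystem with simple roots $\alpha_j$, $j\in J$, and give it the induced bipartition. Theorems 2 and 3 depend on the following restriction property.

**Theorem 4 [FR].** *Two coloured roots of $\Phi_J$ are compatible for $\Phi_J$ iff they are compatible for $\Phi$.*

*Proof.* If one of them is negative, apply (m1) and symmetry. Otherwise their images $X,Y$ under $W$ lie in the window. For $p,j\geq1$, the object $F^pY[j]$ has degree at least $m+1$, while $X$ has degree at most $m-1$. So $e_p(X,Y)=0$ for $p\geq1$, and likewise $e_p(Y,X)=0$. By (6),
$$E(X,Y)=e_0(X,Y)+e_0(Y,X). \tag{7}$$
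By (d2), the right side involves only $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between two representations supported on $J$. Any extension of such representations is supported on $J$, so these spaces are the same for $Q$ as for its full subquiver on $J$. ∎

Formula (7) is known: see [W, Lemma 1.1], and compare the proof of Theorem 4 in [Th]. The induction which follows is that of [FR].

*Proof of Theorems 2 and 3.* By Theorem 1, we may work in $\Delta_m(\Phi)$. We claim that the link of a face with $r$ elements is isomorphic to $\Delta_m(\Phi_J)$ for some $J$ of size $n-r$.

This is clear for $r=0$. For $r>0$, Lemma 1 and (m2) allow us to assume that the face contains some $-\alpha_i$. By (m1) and Theorem 4, the link of $-\alpha_i$ is $\Delta_m(\Phi_{\{1,\dots,n\}\setminus\{i\}})$. The other $r-1$ elements form a face of this complex, and the claim follows by induction.

A face is maximal iff its link has no vertices. This happens iff $J$ is empty, that is, iff $r=n$. If $r=n-1$, then $\Phi_J$ has a single positive root $\alpha$, so the link has the $m+1$ vertices $-\alpha,\alpha^1,\dots,\alpha^m$. ∎

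## Other root systems

The proofs of Theorems 1–3 are now complete. We close by showing that the same argument yields the following results of [FR] by linear algebra alone. Other uniform treatments of $\Delta_m(\Phi)$ use noncrossing partitions [Tz] or subword complexes [STW].

**Theorem 5.** *Let $\Phi$ be any finite root system, crystallographic or not. Then compatibility exists, is symmetric, and satisfies Theorem 4. Every facet of $\Delta_m(\Phi)$ has $n$ elements, and every face with $n-1$ elements lies in exactly $m+1$ facets.*

*Proof.* Rescale the roots to have $(\alpha,\alpha)=2$, which affects neither $R_m$ nor (m1). Then (1), (2) and Lemma 1 hold as before. By (1), formula (5) holds for
$$\langle x,y\rangle=\sum_ix_iy_i+\sum_{i\in I_+,\ j\in I_-}(\alpha_i,\alpha_j)\,x_iy_j .$$
The roots $\pi_i=R^{-1}(-\alpha_i)=s_-(\epsilon_i\alpha_i)$ and $\iota_i=R(-\alpha_i)=s_+(-\epsilon_i\alpha_i)$ have $i$-th coefficient $1$, so they are positive. By (5), $\langle\pi_i,y\rangle=y_i=\langle y,\iota_i\rangle$. For a positive root $\alpha$ other than the $\pi_i$, formulas (2) and (5) give $\langle\alpha,y\rangle=-\langle y,R\alpha\rangle$.

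Now regard the $V(\beta)[d]$ as formal symbols. Put $P_i=V(\pi_i)$ and $I_i=V(\iota_i)$. Define $\tau(P_i[d])=I_i[d-1]$, and $\tau(V(\alpha)[d])=V(R\alpha)[d]$ for the other positive roots $\alpha$. Then Lemma 2 and $(*)$ hold by definition. Finally, set
$$\hom(V(\alpha)[a],V(\beta)[b])=\begin{cases}\max\{0,\ (-1)^{b-a}\langle\alpha,\beta\rangle\}&\text{if } b-a\in\{0,1\},\\ 0&\text{otherwise.}\end{cases}$$
The identities for $\pi_i$ and $\iota_i$ give (3), which is also (4) for $X=P_i[a]$. The identity $\langle\alpha,y\rangle=-\langle y,R\alpha\rangle$ gives (4) for every other $X$.

With $E$ defined as $\sum_pe_p$, the proofs of Lemma 3, Proposition 1 and (7) use nothing more. Theorem 4 follows because the form for $\Phi$ restricts to the form for $\Phi_J$. The induction on links then applies unchanged. ∎

In these terms (7) is an explicit rule. For positive roots $\alpha,\beta$ and $k<l$, the roots $\alpha^k$ and $\beta^l$ are compatible iff $\langle\beta,\alpha\rangle=0$. The roots $\alpha^k$ and $\beta^k$ are compatible iff $\langle\alpha,\beta\rangle\geq0$ and $\langle\beta,\alpha\rangle\geq0$. For $m=1$, a bilinear rule of this kind appears in [FZ, §3.1].

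## References

[BGP] I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).

[BM+] A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).

[FR] S. Fomin, N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005); arXiv:math/0505085.

[FZ] S. Fomin, A. Zelevinsky, *$Y$-systems and generalized associahedra*, Ann. of Math. 158 (2003).

[G] P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. 6 (1972).

[H] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, LMS Lecture Note Series 119, 1988.

[K] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005).

[R] C. M. Ringel, *Representations of $K$-species and bimodules*, J. Algebra 41 (1976).

[STW] C. Stump, H. Thomas, N. Williams, *Cataland: Why the Fuss?*, arXiv:1503.00710.

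[Th] H. Thomas, *Defining an $m$-cluster category*, J. Algebra 318 (2007); arXiv:math/0607173.

[Tz] E. Tzanaki, *Faces of generalized cluster complexes and noncrossing partitions*, SIAM J. Discrete Math. 22 (2008); arXiv:math/0605785.

[W] A. Wrålsen, *Rigid objects in higher cluster categories*, J. Algebra 321 (2009); arXiv:0712.2970.

[Z] B. Zhu, *Generalized cluster complexes via quiver representations*, J. Algebraic Combin. 27 (2008); arXiv:math/0607155.

[ZZ] Y. Zhou, B. Zhu, *Cluster combinatorics of $d$-cluster categories*, J. Algebra 321 (2009); arXiv:0712.1381.
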